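\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\parskip\medskipamount

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Oct}{\mathscr{O}}
\newcommand{\MS}{\mathscr{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\nm}{\mathsf{n}}
\newcommand{\F}{\mathsf{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Polarised embeddings of generalised octagons]{Polarised embeddings
of generalised octagons in metasymplectic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petit and Van Maldeghem characterised the natural embedding of the Ree-Tits
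octagons by three conditions. We show that any two of them force an embedded
octagon to be a Ree-Tits octagon, and we classify the embeddings that arise.
We also show that no single one of the conditions suffices, which disproves
two of their conjectures.
\end{abstract}

\maketitle

\section{Introduction}

Jacques Tits obtained generalised octagons from the Ree groups of type
$^2\F_4$, and he proved that, up to duality, these \emph{Ree-Tits octagons}
are the only Moufang octagons \cite{Tits83}. Each of them consists of the
absolute points and lines of a polarity of a metasymplectic space, that is,
of the point-line geometry of a building of type $\F_4$. This is its
\emph{natural embedding}.

One would like to recognise this embedding without knowing the polarity in
advance. For hexagons in metasymplectic spaces, an isometric full embedding
already implies the Moufang property \cite{PVhex}. For octagons, there is an
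abstract characterisation over perfect fields \cite{VM98}, and Rijpert's
characterisation by ovoidal subcomplexes, recalled in
\cite[Section~6]{PV}. The work closest to ours is that of Petit and Van
Maldeghem \cite{PV}. They consider the following conditions on a generalised
octagon $\Oct$ fully embedded in a metasymplectic space $\MS$.
\begin{itemize}
\item[$(S)$] The pairs of points at distance $2$ in $\Oct$ are exactly the
symplectic pairs of points of $\Oct$.
\item[$(O)$] Some pair of points of $\Oct$ is opposite in $\MS$.
\item[$(P)$] For each point $x$ of $\Oct$, the lines of $\Oct$ through $x$
lie in a common symp $x^\theta$. The embedding is then called
\emph{polarised}.
\item[$(D)$] No symp of $\MS$ is disjoint from $\Oct$. The embedding is then
called \emph{dense}.
\end{itemize}
They prove that the natural embeddings are characterised by $(P)$ and $(D)$
together with one of $(S)$, $(O)$, or a precise description of the
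intersections of $\Oct$ with the symps.

Our first theorem dispenses with density. A \emph{full metasymplectic
subgeometry} of $\MS$ is the geometry of a thick subbuilding of type $\F_4$
whose lines contain all points that they have in $\MS$.

\begin{thmx}\label{T1}
For a generalised octagon $\Oct$ fully embedded in a metasymplectic space
$\MS$, the following are equivalent:
\begin{itemize}
\item[(i)] $(P)$ and $(O)$ hold;
\item[(ii)] $(P)$ and $(S)$ hold;
\item[(iii)] $\Oct$ is a Ree-Tits octagon, naturally embedded in a full
metasymplectic subgeometry $\MS'$ of $\MS$.
\end{itemize}
In that case $\MS\cong\F_{4,1}(\K,\A)$ with $\K$ of characteristic $2$, and
$\MS'\cong\F_{4,1}(\K,\K')$ for a field $\K'$ with
$\K'^2\subseteq\K\subseteq\K'\subseteq\A$.
\end{thmx}

The subgeometry cannot be avoided, as the inclusion
$\F_4(q)\leq{}^2\mathsf{E}_6(q)$ shows \cite[Section~5]{PV}. If density is
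kept, either of the other two conditions can be dropped.

\begin{thmx}\label{T2}
For a generalised octagon $\Oct$ fully embedded in a metasymplectic space
$\MS$, the following are equivalent:
\begin{itemize}
\item[(i)] $(P)$ and $(D)$ hold;
\item[(ii)] $(S)$ and $(D)$ hold;
\item[(iii)] $\Oct$ is a Ree-Tits octagon, naturally embedded in $\MS$.
\end{itemize}
\end{thmx}

One might hope that $(S)$ suffices on its own. It does not, and the two
theorems are best possible in the following sense.

\begin{thmx}\label{T3}
Let $\K$ be any infinite field. For each of the conditions $(S)$, $(P)$ and
$(D)$, the split metasymplectic space $\F_{4,4}(\K,\K)$ contains a fully
embedded generalised octagon that satisfies this condition and neither of
the other two.
\end{thmx}

These results bear on the questions that close Sections 3 to 6 of \cite{PV}.
Octagons fully embedded in a symp exist. The conjecture that pseudo-isometric
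embeddings are polarised is false, and so is the conjecture that $(O)$ implies
pseudo-isometry. The conjecture that symmetric embeddings are ovoidal is true
for all embeddings with a pair of opposite points.

\textbf{Structure of the paper.}
Section~\ref{S2} collects the background. In Section~\ref{S3} we show that,
under $(S)$ and $(P)$, the symps $x^\theta$ belonging to the points of a line
share a plane. In Section~\ref{S4} we show that $(D)$ implies $(O)$, and that
$(S)$ and $(D)$ imply $(P)$. Section~\ref{S5} contains the constructions for
Theorem~\ref{T3}. In Section~\ref{S6} we build the polarity from root groups
and prove the three theorems.

\section{Background}\label{S2}

Generalised polygons are thick; see \cite{VMbook} for their basic theory.
The space $\MS$ consists of the points, lines, planes and symps of a thick
building $\Delta$ of type $\F_4$. Two distinct points are \emph{collinear}
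($\perp$), \emph{symplectic} (they lie in a unique symp $x\diamond y$),
\emph{special} (they have a unique common neighbour $[x,y]$) or
\emph{opposite}. Dually, two distinct symps are \emph{adjacent},
\emph{symplectic}, \emph{special} or \emph{opposite}.

The symps, planes and lines through a point $x$ are the points, lines and
planes of a polar space $\Gamma_x$ of rank $3$. The symps and planes through
a line $L$ are the points and lines of a projective plane $\Pi_L$. All
projective planes that occur are Moufang. We use the following standard facts
and their duals \cite{Cohen,Tits74}.

\begin{lemma}[\bf Mutual Positions]\label{facts}\leavevmode
\begin{itemize}
\item[(a)] On any line, either one point or all points fail to be opposite a
given point.
\item[(b)] A point $x$ outside a symp $\Sigma$ is close to it or far from it.
If $x$ is \emph{close}, then $x^\perp\cap\Sigma$ is a line, no point of
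$\Sigma$ is opposite $x$, and the points of $\Sigma$ symplectic to $x$ are
collinear with this whole line. If $x$ is \emph{far}, then a unique point
$x'\in\Sigma$, its \emph{projection}, is symplectic to $x$, and the points of
$\Sigma$ opposite $x$ are those outside $x'^\perp$.
\item[(c)] If $x$ and $z$ lie in a common symp and $z\perp y$, then $x$ is not
opposite $y$. If $x$ and $y$ are symplectic to $z$, and $x\diamond z$ meets
$y\diamond z$ only in $z$, then $x$ is opposite $y$.
\item[(d)] If $\Sigma'$ is not opposite $\Sigma$, then the projections onto
$\Sigma$ of the far points of $\Sigma'$ lie in a plane.
\item[(e)] Lines $xy$ and $x'y'$ are opposite if the pairs $x,x'$ and $y,y'$
are opposite and the pairs $x,y'$ and $y,x'$ are not.
\end{itemize}
\end{lemma}

We describe apartments by a model of the root system that displays its
eightfold symmetry, in the spirit of \cite{Tits83}.

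\begin{definition}[\bf Standard Apartment]
Take unit vectors $e_i\in\mathbb{R}^4$, $i\in\mathbb{Z}/8$, with
$e_{i+4}=-e_i$, $e_i\cdot e_{i+1}=-\frac12$ and $e_i\cdot e_{i+2}=0$. The $48$
roots of $\F_4$ are
\[
\begin{array}{llll}
\text{long:}& a_i=e_{i-1}+e_{i+1},& p_i=a_i+2e_i,& c_i=a_i+a_{i+1},\\
\text{short:}& e_i,& q_i=a_i+e_i,& d_i=e_i+e_{i+1}.
\end{array}
\]
The points of an apartment are the long roots, and its symps are the short
roots. A point lies in a symp when their inner product is $1$. The angles
$60^\circ$, $90^\circ$, $120^\circ$, $180^\circ$ give the four relations
between points, and between symps, in the order listed above.
\end{definition}

Inner products are easy to compute from
\[
p_i\cdot e_i=1,\quad p_i\cdot e_j=0\ (j\neq i,i+4),\quad
p_{i-1}+p_{i+1}=2q_i,\quad q_{i-1}+q_{i+1}=p_i.
\]
The involution $r\mapsto r^*$ that interchanges $a_i\leftrightarrow e_i$,
$p_i\leftrightarrow q_i$ and $c_i\leftrightarrow d_i$ is a duality of the
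apartment.

\textbf{Standing Hypothesis and Conventions.}
Except in Section~\ref{S5}, $\Oct$ is a generalised octagon fully embedded in
$\MS$: its lines, called \emph{$\Oct$-lines}, are entire lines of $\MS$. The
distance $d$ and geodesics refer to the collinearity graph of $\Oct$. The
embedding is \emph{pseudo-isometric} if the distances $1,2,3,4$ correspond to
collinear, symplectic, special and opposite pairs.

\begin{lemma}[\bf Petit--Van Maldeghem]\label{PVlem}\leavevmode
\begin{itemize}
\item[(a)] Condition $(S)$ holds if and only if the embedding is
pseudo-isometric.
\item[(b)] Conditions $(P)$ and $(O)$ imply $(S)$.
\item[(c)] The absolute geometry of a polarity $\rho$ satisfies $(S)$, $(P)$
and $(D)$, and $x\in L\subseteq L^\rho\subseteq x^\rho$ for each of its flags
$(x,L)$.
\end{itemize}
\end{lemma}

Part (a) is \cite[Theorem~3.2]{PV}, and (c) is in \cite[Section~6]{PV}. Part
(b) is shown in the proof of the third main theorem of \cite{PV}, in a step
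that does not use $(D)$.

\section{Line-polarised embeddings}\label{S3}

\begin{definition}[\bf Line-polarised Embedding]
A polarised embedding is \emph{line-polarised} if, for each $\Oct$-line $L$,
the symps $x^\theta$ with $x\in L$ contain a common plane $L^\theta$.
\end{definition}

This section is devoted to the following result.

\begin{theorem}\label{linepol}
Every polarised pseudo-isometric embedding is line-polarised.
\end{theorem}

We assume $(S)$ and $(P)$ throughout the section. If $d(x,x')=1$, then
$x^\theta$ and $x'^\theta$ share a line, and they are distinct because no symp
contains points at distance $3$. So $\pi(x,x')=x^\theta\cap x'^\theta$ is a
plane. The next lemma refines \cite[Theorem~4.3]{PV}.

\begin{lemma}\label{apt}
For every ordinary octagon $x_0,\dots,x_7$ of $\Oct$ there is an apartment of
$\Delta$ in which $x_i=p_i$ and $x_i^\theta=q_i$ for all $i$. In particular,
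points $x,y$ of $\Oct$ are opposite if and only if $x^\theta,y^\theta$ are.
\end{lemma}

\begin{proof}
The points $x_3,x_5\in x_4^\theta$ are far from $x_0^\theta$, and their
projections $x_1,x_7$ are not collinear. By Lemma~\ref{facts}(d), $x_0^\theta$
is opposite $x_4^\theta$. Likewise $x_1^\theta$ is opposite $x_5^\theta$. The
symps $x_0^\theta,x_5^\theta$ contain the collinear points $x_7,x_6$, so they
are not opposite. Similarly, $x_1^\theta,x_4^\theta$ are not opposite. By
Lemma~\ref{facts}(e) and its dual, the chambers
$(x_i,x_ix_{i+1},\pi(x_i,x_{i+1}),x_i^\theta)$ for $i=0,4$ are opposite.

Label their apartment so that the first chamber is
$(p_0,p_0p_1,q_0\cap q_1,q_0)$. The point $x_1$ is the only point of $x_0x_1$
not opposite $x_4$, so $x_1=p_1$. In the same way $x_5=p_5$,
$x_1^\theta=q_1$ and $x_5^\theta=q_5$. The points $x_2,x_3,x_6,x_7$ are the
projections of $x_4,x_1,x_0,x_5$ onto
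$x_1^\theta,x_4^\theta,x_5^\theta,x_0^\theta$, respectively, so they are
$p_2,p_3,p_6,p_7$. Finally $x_i^\theta=x_{i-1}\diamond x_{i+1}=q_i$.
\end{proof}

Let $Q(x)$ be the generalised quadrangle whose points and lines are the lines
and planes through $x$ in $x^\theta$. The $\Oct$-lines through $x$ are pairwise
non-collinear points of $Q(x)$.

\begin{lemma}\label{transport}
Let $x_0,\dots,x_4$ be a geodesic. The projection $Q(x_0)\to Q(x_4)$ in
$\Delta$ maps $\pi(x_0,x_1)$ to $\pi(x_4,x_3)$. On $\Oct$-lines it agrees with
the projection in $\Oct$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{apt}. Since $p_3-p_1=-2q_0$ and $q_3-q_1=-p_0$, the projection
takes $p_0p_1$ to $p_4p_3$ and $q_0\cap q_1$ to $q_4\cap q_3$. Every
$\Oct$-line through $x_0$ starts a geodesic to $x_4$.
\end{proof}

\begin{definition}[\bf Class, Coclass]
Let $d(x,x')=1$, and let $L\neq xx'$ be an $\Oct$-line through $x$. The
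\emph{class} of $L$ for $(x,x')$ is the line of $\pi(x,x')$ through $x$ that is
coplanar with $L$. The \emph{coclass} of a point $y\in L\setminus\{x\}$ is the
plane of $x^\theta$ through $xx'$ that meets $\pi(x,y)$ in a line.
\end{definition}

The possible classes are the lines of $\pi(x,x')$ through $x$ other than $xx'$.
The coclass depends on the line $xx'$ but not on the point $x'$. The symps
$y^\theta$, $y\in L$, share a plane exactly when the coclass is constant on
$L\setminus\{x\}$.

\begin{lemma}\label{rich}
If at least two classes occur for $(x_0,x_1)$, then every possible class occurs
for $(x_1,x_0)$.
\end{lemma}

\begin{proof}
Put $\pi=\pi(x_0,x_1)$. For a point $w$ of $\Oct$, let $h(w)$ be the set of
points of $\pi$ not opposite $w$. In Lemma~\ref{apt} we have
$\pi=\langle p_0,p_1,c_0\rangle$, and both $h(x_5)$ and the class of $x_0x_7$
equal $p_0c_0$. So if $d(w,x_0)=3$ and $d(w,x_1)=4$, then $h(w)$ is the class
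of the line from $x_0$ towards $w$. The same holds with $x_0$ and $x_1$
interchanged.

Let $w$ be opposite $x_0$, so that $h(w)$ is a line missing $x_0$. Let $z$ be
the class of an $\Oct$-line $L$ through $x_0$. The geodesic from $x_0$ to $w$
along $L$ ends with a line $R$, whose point $w^*$ nearest to $x_0$ has
$h(w^*)=z$. By Lemma~\ref{facts}(a), the point $h(w)\cap z$ is opposite no point
of $R$, while each point of $\pi\setminus z$ is non-opposite to exactly one
point of $R\setminus\{w^*\}$. Hence, as $w$ moves along $R\setminus\{w^*\}$,
the line $h(w)$ runs through all lines on $h(w)\cap z$ other than $z$.

With two classes available, two such moves reach any line of $\pi$ that misses
$x_0$. In particular, every line of $\pi$ through $x_1$ other than $x_0x_1$ is
some $h(w)$, and so it is a class for $(x_1,x_0)$.
\end{proof}

Our main tool is that one relation on $\Oct$ can be read as incidence in two
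different projective planes. Fix a geodesic $x_0,x_1,x_2,x_3$. Let $\cX$ be
the set of neighbours of $x_0$ in $\Oct$ that are not on $x_0x_1$. Let $\cY$ be
the set of neighbours of $x_3$ in $\Oct$ that are not on $x_2x_3$.

The symp adjacent to both $x_0^\theta$ and $x_3^\theta$ meets them in planes
$\tau$ and $\tau'$, respectively. For $x\in\cX$, let $\alpha(x)$ be the point
of $\tau'$ collinear with all of $x^\perp\cap\tau$. For $y\in\cY$, put
$\beta(y)=y^\perp\cap\tau'$. The \emph{point and line at infinity} of $\tau'$
are $x_2$ and $x_3^\perp\cap\tau'$.

Dually, put $c=[x_0,x_3]$, $\Pi=\Pi_{x_0c}$ and $\Pi'=\Pi_{x_3c}$. Let
$\alpha^*(x)$ be the symp of $\Pi'$ adjacent to all symps of $\Pi$ that are
adjacent to $x^\theta$. Let $\beta^*(y)$ be the set of symps of $\Pi'$ adjacent
to $y^\theta$. The point at infinity of $\Pi'$ is $x_2^\theta$, and its line at
infinity consists of the symps adjacent to $x_3^\theta$.

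In both planes, a point off the line at infinity is \emph{affine}, and a line
through the point at infinity is \emph{vertical}.

\begin{lemma}\label{two}
Let $x,x'\in\cX$ and $y,y'\in\cY$. Classes and coclasses are taken for
$(x_0,x_1)$ and for $(x_3,x_2)$.
\begin{itemize}
\item[(a)] The points $\alpha(x),\alpha^*(x)$ are affine, the lines
$\beta(y),\beta^*(y)$ are not vertical, and
\[
\alpha(x)\in\beta(y)\iff d(x,y)=3\iff\alpha^*(x)\in\beta^*(y).
\]
\item[(b)] The map $\alpha$ takes $x_0x\setminus\{x_0\}$ bijectively onto the
affine points of a vertical line. The map $\beta$ takes $x_3y\setminus\{x_3\}$
bijectively onto the non-vertical lines through a point of the line at
infinity. These vertical lines, and these points, correspond bijectively to
the classes. All of them arise if all possible classes occur.
\item[(c)] The points $\alpha^*(x),\alpha^*(x')$ lie on a common vertical line
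if and only if $x,x'$ have the same coclass. The lines
$\beta^*(y),\beta^*(y')$ meet the line at infinity in the same point if and
only if $y,y'$ have the same coclass.
\item[(d)] For an $\Oct$-line $L\neq x_0x_1$ through $x_0$, the map
$x^\theta\mapsto\alpha^*(x)$, $x\in L\setminus\{x_0\}$, extends to a
collineation $\Pi_L\to\Pi'$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $x\in\cX$ is the point $x_7$ of an ordinary octagon through the given
geodesic, and each $y\in\cY$ is the point $x_4$ of one. In the apartment of
Lemma~\ref{apt}, $\tau=\langle p_1,c_0,a_0\rangle$ and
$\tau'=\langle p_2,c_2,a_3\rangle$ are opposite planes of the symp $d_1$. The
line at infinity is $p_2c_2$, and
\[
x_7^\perp\cap\tau=c_0a_0,\qquad \alpha(x_7)=a_3,\qquad \beta(x_4)=c_2a_3.
\]
As $a_3\cdot p_7=0$, the point $\alpha(x)$ is the projection of $x$ onto
$x_3^\theta$. Since $\cY\subseteq x_3^\theta$, Lemma~\ref{facts}(b) gives the
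first equivalence in (a).

Inside $x_0^\theta$, the points of $x_0x_7$ correspond under $\perp$ to the
lines of $\tau$ through $c_0$, the point where the class of $x_0x_7$ meets
$\tau$. So $\alpha$ maps them onto the vertical line $c_0^\perp\cap\tau'$.
Inside $x_3^\theta$, the points of $x_3x_4$ correspond to the lines of $\tau'$
through $c_2$, the point where the class of $x_3x_4$ meets $\tau'$. This
proves (b).

Applying $r\mapsto r^*$ to these computations, which turns classes into
coclasses, gives (c) and the rest of (a). For (d), $L$ and $x_0c$ are opposite
planes of $\Gamma_{x_0}$, and $cx_0$ and $cx_3$ are opposite planes of
$\Gamma_c$. The map is the composite of the two resulting dualities.
\end{proof}

\begin{lemma}\label{all}
Every possible class occurs, for every pair of points at distance~$1$.
\end{lemma}

\begin{proof}
Call a pair \emph{rich} if at least two classes occur for it. By
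Lemma~\ref{rich}, this does not depend on the order of the pair. By
Lemma~\ref{transport}, for any geodesic $x_0,\dots,x_4$, the pair $(x_0,x_1)$
is rich if and only if $(x_3,x_4)$ is. Two pairs $(x_3,y)$ and $(x_3,y')$ can
be compared with the same pair $(x_0,x_1)$ by using a third line through
$x_3$. So either all pairs are rich, and Lemma~\ref{rich} applies, or none is.

Suppose that none is, and let $x,x'\in\cX$ lie on different $\Oct$-lines
through $x_0$. We claim that their coclasses differ. In $Q(x_0)$, the unique
classes $z$ for $(x_0,x)$ and $z'$ for $(x_0,x')$ are points collinear with
every $\Oct$-line. Hence the coclasses of $x$ and $x'$ are the lines joining
$x_0x_1$ to $z$ and to $z'$. If these lines were equal, then $z=z'$, because
$x_0x$ is collinear with only one of their points. Then $x^\theta$ and
$x'^\theta$ would share a line of $\MS$, whereas they are symplectic by
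Lemma~\ref{apt}. This proves the claim, and its analogue holds for $\cY$.

By Lemma~\ref{two}(b) we can choose such $x,x'$ with $\alpha(x)=\alpha(x')$.
Choose $y,y'\in\cY$ at distance $3$ from $x$, on different lines through $x_3$.
By Lemma~\ref{two}(a) and (c), the distinct points $\alpha^*(x),\alpha^*(x')$
both lie on the distinct lines $\beta^*(y),\beta^*(y')$. This is absurd.
\end{proof}

Thus $\alpha$ is onto the affine points of $\tau'$, and $\beta$ is onto its
non-vertical lines. By Lemma~\ref{two}(a), $\alpha^*(x)=\alpha^*(x')$ implies
$\alpha(x)=\alpha(x')$, and likewise for $\beta$. The converses follow, since
two lines determine a point and two points determine a line. So the assignment
\begin{equation}\label{emb}
\alpha(x)\mapsto\alpha^*(x),\qquad\beta(y)\mapsto\beta^*(y)
\end{equation}
is well defined and injective, and it preserves incidence and non-incidence.

\begin{lemma}
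If lines are infinite, then the embedding is line-polarised.
\end{lemma}

\begin{proof}
Denote images under \eqref{emb} by a star. Let $C,E,E'$ be distinct affine
points on a vertical line of $\tau'$. Choose a non-vertical line $\ell$
through $C$, and let $g$ be the elation with centre $C$ and axis $\ell$ that
maps $E$ to $E'$. Choose $A$, and then $B$, in general position, by avoiding
finitely many lines. We can arrange that
\begin{itemize}
\item the points $A,B,A^g,B^g$, and the three points where the sides of $ABE$
meet $\ell$, are affine;
\item the lines $CA$, $CB$, and the sides of $ABE$ and of $A^gB^gE'$, are not
vertical.
\end{itemize}
All these elements have images in $\Pi'$. The elation of $\Pi'$ with centre
$C^*$ and axis $\ell^*$ that maps $A^*$ to $(A^g)^*$ must map $B^*$ to
$(B^g)^*$, and then $E^*$ to $E'^*$. So $C^*,E^*,E'^*$ are collinear.

By Lemma~\ref{two}(b) and (d), the symps $x^\theta$ with
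$x\in L\setminus\{x_0\}$ are collinear in $\Pi_L$. Here $L$ and $x_0\in L$ are
arbitrary, so the lemma follows.
\end{proof}

\begin{lemma}
If lines are finite, then the embedding is line-polarised.
\end{lemma}

\begin{proof}
Now $\MS$ is finite. Let $(s,t)$ be the order of $\Oct$. Fix a flag $(x_0,N)$
of $\Oct$, a point $x_1\in N\setminus\{x_0\}$, and two further $\Oct$-lines
$L,L'$ through $x_0$. We use Lemma~\ref{two} and \eqref{emb}.

If $L,L'$ have the same class, then $\alpha(x)=\alpha(x')$ for some $x\in L$
and $x'\in L'$, and these points have the same coclass. If $L,L'$ have
different classes, then for all $x\in L\setminus\{x_0\}$ and
$x'\in L'\setminus\{x_0\}$ the points $\alpha^*(x),\alpha^*(x')$ span a
non-vertical line, so the coclasses of $x,x'$ differ. Coclasses do not depend
on $x_1$. Hence the relation of having the same class depends only on
$(x_0,N)$.

By Lemma~\ref{transport}, this relation is preserved by all projectivities of
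$\Oct$. The group of projectivities of a line pencil is $2$-transitive
\cite[Section~1.5]{VMbook}. So each of the $s$ classes contains $t/s$ lines.
By the Feit--Higman theorem \cite{FH}, $2st$ is a square, so $t\neq s$. Every
$L$ therefore has the same class as some $L'\neq L$.

Take arbitrary $x\in L\setminus\{x_0\}$ and $x'\in L'\setminus\{x_0\}$. Choose
$y$ opposite $x_0$ and at distance $3$ from both $x$ and $x'$, and let
$x_0,x_1,x_2,x_3,y$ be the geodesic along $N$. For this geodesic, $\alpha(x)$
and $\alpha(x')$ lie on $\beta(y)$ and on a common vertical line, so they are
equal. Hence $x$ and $x'$ have the same coclass, and the coclass is constant on
$L\setminus\{x_0\}$.
\end{proof}

This completes the proof of Theorem~\ref{linepol}.

\section{Dense embeddings}\label{S4}

We now draw two consequences from density.

\begin{theorem}\label{dense}
Every dense embedding satisfies $(O)$. Every dense pseudo-isometric embedding
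is polarised.
\end{theorem}

The first assertion holds for arbitrary sets of points.

\begin{lemma}
A set of points of $\MS$ that meets every symp contains two opposite points.
\end{lemma}

\begin{proof}
Suppose not, and choose a point $w(\Sigma)$ of the set in each symp $\Sigma$.
Call a flag $(z,\Sigma)$ \emph{bad} if $z$ is symplectic to $w(\Sigma)$. By
Lemma~\ref{facts}(c), the symps that are bad at a given point $z$ are pairwise
adjacent. So they lie in a plane of $\Gamma_z$.

A finite thick polar space of rank $3$ and order $(s,t)$ has
$(s^2+s+1)(s^2t+1)$ points. Of these, $s^4t$ are non-collinear with a given
point, which is more than half, while a plane contains fewer than half. If
$\MS$ is finite, then counting by symps shows that more than half of all flags
are bad, and counting by points shows that fewer than half are.

Let $\MS$ be infinite. Fix opposite symps $\Sigma_0,\Sigma_\infty$, and let $U$
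be the unipotent radical of the stabiliser of $\Sigma_\infty$. It acts sharply
transitively on the symps opposite $\Sigma_\infty$. Being nilpotent, it carries
a right-invariant finitely additive probability measure $\mu$, defined on all
subsets. For $z\in\Sigma_0$, put
\[
B_z=\{u\in U:(uz,u\Sigma_0)\text{ is bad}\}.
\]
The symps through $z$ opposite $\Sigma_\infty$ are the points of $\Gamma_z$ not
collinear with a certain point. Since $\Gamma_z$ has infinite lines, we can
choose seven pairwise symplectic ones $u_1\Sigma_0,\dots,u_7\Sigma_0$. Each
$u_i$ fixes $z$, because $U$ fixes $\Sigma_\infty$ pointwise and commutes with
projections. For any $u\in U$, at most one of the symps $uu_i\Sigma_0$ is bad
at $uz$. So the sets $B_zu_i^{-1}$ are disjoint, and $\mu(B_z)\leq\frac17$.

Now let $z$ run through the six points of an apartment of $\Sigma_0$. No point
of $u\Sigma_0$ is equal or collinear to all six points $uz$. So six sets $B_z$
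cover $U$, a contradiction.
\end{proof}

For the remainder of this section we assume $(S)$ and $(D)$.

\begin{lemma}\label{cover}
Let $x$ be a point of $\Oct$, and let $Z=xz$ be a line of $\MS$ that is
coplanar with two $\Oct$-lines through $x$. Let $\cW$ be the set of points $w$
of $\Oct$ with $d(x,w)=2$ and $w\perp z$.
\begin{itemize}
\item[(a)] Every plane through $Z$ contains an $\Oct$-line through $x$, or lies
in a symp $x\diamond w$ with $w\in\cW$.
\item[(b)] The geodesics from $x$ to the points of $\cW$ all start along the
same line $L$. This line is coplanar with $Z$, and
$\langle L,Z\rangle\subseteq x\diamond w$ for all $w\in\cW$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $m$ be a plane through $Z$. Choose a line $K\neq Z$ of $m$ through $z$,
and a symp $\Sigma\supseteq K$ with $x\notin\Sigma$. Then
$x^\perp\cap\Sigma=K$. Let $w$ be a point of $\Oct$ in $\Sigma$. By
Lemma~\ref{facts}(c), $w$ is opposite no point of the two given $\Oct$-lines,
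so $d(x,w)\leq2$. If $d(x,w)=1$, then $w\in K$, and $m$ contains $xw$. If
$d(x,w)=2$, then $w$ is collinear with all of $K$, so $w\in\cW$ and
$m\subseteq x\diamond w$.

(b) Let $x,x',w$ be a geodesic with $w\in\cW$. One of the two given lines
contains a point $n$ with $d(n,w)=3$, and $[n,w]=z$. The line
$w^\perp\cap(n\diamond x')$ contains $x'$ and $[n,w]$, so $z\perp x'$. Hence
$xx'$ is coplanar with $Z$, and both lines lie in $x\diamond w$. Two points of
$\cW$ reached along different lines would be opposite, although both are
collinear with $z$.
\end{proof}

\begin{lemma}
The embedding is polarised.
\end{lemma}

\begin{proof}
Two $\Oct$-lines through a point $x$ lie in a unique symp. So it suffices to
show that any three lie in a common symp. Suppose that three do not. In
$\Gamma_x$ they are planes meeting pairwise in three distinct points. These
points span a plane $Z$ of $\Gamma_x$, which meets each of the three in a line.

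Call a line of $\Pi_Z$ \emph{marked} if, as a plane of $\MS$, it contains an
$\Oct$-line through $x$. We have found a triangle of marked lines. In the
notation of Lemma~\ref{cover}, put $m_0=\langle L,Z\rangle$, or let $m_0$ be any
line of $\Pi_Z$ if $\cW$ is empty. The points $x\diamond w$ of $\Pi_Z$, with
$w\in\cW$, lie on $m_0$. They lie on no other marked line, since no symp
contains points at distance $3$.

The triangle provides two points of $m_0$ that lie on marked lines other than
$m_0$. By Lemma~\ref{cover}(a), all lines other than $m_0$ through either point
are marked. Let $m$ be one of them, and let $N$ be the $\Oct$-line through $x$
in $m$. Every point of $m$ lies on a second marked line. That is, every symp
through the plane $m$ contains a second $\Oct$-line through $x$.

Take a geodesic $x,x_1,x_2,x_3$ with $x_1\in N$. As in the previous proof,
$c=[x,x_3]$ is collinear with $x_1$, so $\langle N,c\rangle$ is a plane. Since
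$\Pi_N$ is a projective plane, some symp contains both $m$ and $c$. This symp
contains a point $n\neq x$ of a second $\Oct$-line through $x$. Then
$d(n,x_3)=4$, whereas $n$ is not opposite $x_3$ by Lemma~\ref{facts}(c).
\end{proof}

Theorem~\ref{dense} is now proved.

\section{Free embeddings}\label{S5}

Let $\K$ be an infinite field and $\MS=\F_{4,4}(\K,\K)$. Let $\Omega$ be the
parabolic quadric in $\mathsf{PG}(8,\K)$, and let $T$ be its dual polar space,
whose points and lines are the generators and planes of $\Omega$. We adapt the
free construction of Tits \cite{Tits77} so that it runs inside a given
geometry.

\begin{theorem}\label{free}\leavevmode
\begin{itemize}
\item[(a)] There is a generalised octagon, fully and isometrically embedded in
$T$, three of whose lines are planes of one generator with no common line.
\item[(b)] Every symp of $\MS$ contains a fully embedded generalised octagon.
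\item[(c)] There is a generalised octagon, fully and densely embedded in $\MS$,
with two coplanar lines.
\end{itemize}
\end{theorem}

By \emph{few} we mean fewer than $|\K|$. An affine space over $\K$ is not the
union of few proper subvarieties. So, in a variety with a dense open affine
space, we can make \emph{generic} choices that avoid few proper subvarieties.

For a subspace $N$ of $\Omega$, let $N^\perp$ be the set of points of $\Omega$
collinear with all of $N$. Recall that all generators on a geodesic of $T$ from
$X$ to $Y$ contain $X\cap Y$.

\begin{definition}[\bf Admissible Configuration]
A \emph{configuration} $\cC$ is a set of planes of $\Omega$, together with all
generators containing one of them. A \emph{path} is a sequence of generators in
which consecutive members meet in a plane of $\cC$, and consecutive planes are
distinct. For a point $r$ of $\Omega$, let $\cC_r$ be the set of generators of
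$\cC$ through $r$. We call $\cC$ \emph{admissible} if
\begin{itemize}
\item[(A1)] the planes of a path of length $3$ have no common line, and those
of a path of length $4$ have no common point;
\item[(A2)] each $\cC_r$ is connected by paths within $\cC_r$, or has exactly
two elements.
\end{itemize}
\end{definition}

Condition (A1) says that paths of length at most $4$ are geodesics of $T$. In
particular, paths within $\cC_r$ have length at most $3$.

If $\cC$ is admissible and $\cC_r=\{X,Y\}$ is disconnected, then
$X\cap Y=\{r\}$. Indeed, otherwise $X\cap Y$ meets a plane of $\cC$ in $X$ in a
point $r'$. Then $\cC_{r'}$ is infinite, hence connected. A path from $X$ to
$Y$ in $\cC_{r'}$ is a geodesic, so it also lies in $\cC_r$, a contradiction.

\begin{lemma}\label{extend}
Let $\cC$ be admissible with few planes, and let $\cC_o=\{X,Y\}$ be
disconnected. Then one can add three planes to $\cC$ so that it stays admissible
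and $\cC_o$ becomes connected.
\end{lemma}

\begin{proof}
Consider the pairs of lines $A\subseteq X$ and $B\subseteq Y$ through $o$ with
$A\subseteq B^\perp$. They form the $3$-dimensional variety of flags of a
projective plane. The planes
\[
L_1=X\cap B^\perp,\qquad L_2=\langle A,B\rangle,\qquad L_3=Y\cap A^\perp
\]
form a geodesic of $T$ from $X$ to $Y$. We show that a generic pair $(A,B)$ has
the following properties.
\begin{itemize}
\item[(i)] If $r\in L_1\setminus\{o\}$, then $\cC_r$ is connected and lies
within distance $2$ of $X$, and within distance $1$ if $r\in A$. The same holds
for $L_3$, $Y$ and $B$.
\item[(ii)] For each plane $N$ of $\cC$, the sets $L_2\cap N^\perp$ and
$N\cap L_i^\perp$ ($i=1,2,3$) lie in $X\cup Y$.
\item[(iii)] If $r\notin X\cup Y$ and $\cC_r$ is disconnected, then
$r\notin L_i^\perp$ ($i=1,2,3$).
\end{itemize}

For (i), note that a generator $Z$ through a plane $N$ meets $X$ in $X\cap N$ or
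in $X\cap N^\perp$. So only few points and lines occur as $X\cap Z$ with $Z$ in
$\cC$, and none of these lines contains $o$. Generically, $L_1$ contains none of
these points except $o$, and $A$ misses these lines. This gives (i).

For (ii), first let $N\subseteq X$. As $o\notin N$, we get
$L_2\cap N^\perp\subseteq\langle N,o\rangle^\perp=X$, and the other inclusions
are trivial. The case $N\subseteq Y$ is symmetric. In all other cases
$o\notin N^\perp$. Pick $r_0\in X\cap N^\perp$. Generically $r_0\notin L_1$, and
then $N\cap L_1^\perp\subseteq X^\perp=X$. The plane $L_3$ is treated in the
same way.

For $L_2$, consider the line $\ell=N\cap o^\perp$, which contains
$N\cap L_2^\perp$. If $\ell\subseteq X$, then generically
$B\not\subseteq\ell^\perp$, so $L_2\cap N^\perp\subseteq A$, and (ii) holds. The
case $\ell\subseteq Y$ is symmetric. Otherwise, let $(\cdot,\cdot)$ be the
bilinear form of $\Omega$, let vectors $n_1,n_2$ span $\ell$, and let
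$a\in X/o$ and $b\in Y/o$ represent $A$ and $B$. The planes $L_2$ and $N$ are
opposite when
\[
(a,n_1)(b,n_2)-(a,n_2)(b,n_1)\neq0.
\]
This bilinear form in $a,b$ is not zero, because $\ell\cap X$ and $\ell\cap Y$
are disjoint and each is at most a point. It has rank at most $2$, so it is not
a multiple of the rank $3$ form $(a,b)$ that defines our variety. Hence $L_2$ is
generically opposite $N$, and the two sets in (ii) are empty.

For (iii), let $\cC_r=\{Z,Z'\}$, with planes $N\subseteq Z$ and
$N'\subseteq Z'$ in $\cC$. Then $\{r\}=Z\cap N'^\perp$. As the generators through
$N$ are parametrised by a conic, all such points $r$ lie on few curves. For
each $r\notin X\cup Y$, the condition $r\in L_i^\perp$ has codimension at least
$2$. Indeed, for $i=1,3$ it determines $B$ or $A$, and for $i=2$ it confines
both to pencils. So each curve excludes only a proper subvariety.

Add $L_1,L_2,L_3$ to $\cC$. The generators on these planes contain $o$, so apart
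from $X$ and $Y$ they are new, and $\cC_o$ becomes connected. Paths formed by the
new planes are geodesics. So, for any point $r\neq o$, the set $S_r$ of
generators through $r$ on the new planes is connected.

Suppose $r\notin X\cup Y$ and $S_r\neq\emptyset$. Either $S_r$ is a single
generator, and then $|\cC_r|\leq1$ by (ii) and (iii), or $r\in L_2$, and then
$\cC_r=\emptyset$ by (ii). Suppose $r\in X$. Either no new generator contains
$r$, or $r\in L_1$, and then $\cC_r$ is connected by (i). The case $r\in Y$ is
symmetric. This proves (A2).

It remains to check (A1) for paths that use a new plane. By (i), a path whose
planes all contain $r\in L_1\setminus\{o\}$, and which uses $L_1$, has at most
two old planes, and at most one if it also uses $L_2$. Together with the cases
above, this excludes length $4$. A line common to $L_1$ and two old planes of a
path would meet $A$, contrary to (i). The line $L_1\cap L_2=A$ contains $o$, so
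it lies in no old plane. The same holds for $L_3$, and (A1) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}\textup{(a)}]
Start with three planes of a generator that have no common line, and a fourth
plane opposite all three. This configuration is admissible. List the points of
$\Omega$ in a sequence of length $|\K|$ in which each point occurs cofinally
often. At each step, apply Lemma~\ref{extend} if the listed point $o$ has
disconnected $\cC_o$, and take unions at limit steps. Unions of chains preserve
admissibility. In the final configuration $\cC$, every $\cC_r$ is connected.

Given a generator $X$ and a plane $N$ of $\cC$, pick $r\in X\cap N^\perp$. Then
$X$ is joined within $\cC_r$ to a generator on $N$, by a path of length at most
$3$. By (A1), there are no closed paths of length at most $7$. As $\cC$ contains
opposite planes, its incidence graph has diameter $8$ and girth $16$. All its
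lines are thick, so any two collinear points are opposite a common point. Hence
all points lie on the same number of lines, which is at least three. The
embedding is isometric by (A1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}\textup{(b)} and \textup{(c)}]
Let $\Gamma$ be a symp of $\MS$, or $\MS$ itself. Suppose that few lines and two
distinct points $x,y$ of $\Gamma$ are given. We claim that there is a path
$x\perp x_1\perp x_2\perp y$ in $\Gamma$ whose three lines meet the given lines
only in $x$ and $y$, and whose first and last lines are disjoint. Note that, for
any point $v$, the lines through $v$ that meet a given line outside $v$ form a
family of dimension at most $1$.

If $x,y$ lie in a symp, choose $x_1\in x^\perp$ generically in this symp. If
$x,y$ are special, choose $x_1\in x^\perp$ generically among the points
symplectic to $y$. In both cases $xx_1$ moves in a $3$-dimensional family, and
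$x_1$ is symplectic to $y$. Add $xx_1$ to the given lines, and choose $x_2$
generically in $x_1^\perp\cap y^\perp$. This $3$-dimensional variety
parametrises both the lines of $x_1\diamond y$ through $x_1$ and those through
$y$, so the choice works. If $x,y$ are opposite, the paths form a
$6$-dimensional family, and each path is determined by any point other than
$x,y$ on its lines. So a generic path works. The claim is proved.

Start with three concurrent lines, two of them coplanar, and a line disjoint
from them. Run through all pairs $(x,L)$ of a point and a line of $\Gamma$,
each cofinally often. Suppose $x$ and $L$ are present and at distance more than
$7$ in the current incidence graph. Choose $y\in L$ on no other current line,
and join $x$ to $y$ as in the claim. This creates no cycle of length less than
$16$. As in (a), the union is a generalised octagon. For (c), we also run
through the symps, and add to each a line that meets it and is disjoint from
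all current lines.
\end{proof}

\section{The Ree-Tits octagons}\label{S6}

We first recall the structure of $\Delta$; see \cite[Chapter~10]{Tits74} and
\cite[Chapter~40]{TW}, and \cite[Chapter~10]{Wie} for explicit relations. There
are a field $\K$ and a quadratic alternative division algebra $\A$ over $\K$,
possibly inseparable, with norm $\nm$ and associated bilinear form $f$, such
that $\MS$ is $\F_{4,1}(\K,\A)$ or its dual $\F_{4,4}(\K,\A)$.

In the first case, the root groups $U_r$ can be parametrised as $u_r(\K)$ for
$r$ long and $u_r(\A)$ for $r$ short. The non-trivial commutators of
non-opposite root groups are
\begin{align*}
[u_r(x),u_{r'}(y)]&=u_{r+r'}(xy)&&\text{(angle $120^\circ$)},\\
[u_r(t),u_{r'}(x)]&=u_{r+r'}(tx)\,u_{r+2r'}(t\,\nm(x))
  &&\text{($r$ long, angle $135^\circ$)},\\
[u_r(x),u_{r'}(y)]&=u_{r+r'}(f(x,y))&&\text{($r,r'$ short, angle $90^\circ$)}.
\end{align*}
These hold up to fixed signs, conjugations and orders of factors. One may
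prescribe any non-trivial elements of the four simple root groups as the
elements $u_r(1)$. In the second case the same holds with $r$ replaced by $r^*$.
If $f=0$, then $\A$ is a field of characteristic $2$, and $\F_{4,4}(\K,\A)$ is
isomorphic to $\F_{4,1}(\A,\K^{1/2})$.

Until the proofs of the main theorems, $\Oct$ is pseudo-isometric and
line-polarised. We identify its points and lines with the flags $(x,x^\theta)$
and $(L,L^\theta)$, so that its chambers become chambers of $\Delta$. By
Lemma~\ref{apt}, opposition and projections between opposite elements of $\Oct$
are induced by $\Delta$. Moreover, the ordinary octagon through two opposite
chambers is determined by these chambers inside $\Delta$.

The next two lemmas follow a familiar route: Tits' rigidity argument
\cite[4.1.1]{Tits74}, and the lifting of root elations as in \cite{MPW,PVhex}.

\begin{lemma}\label{rigid}
Let $\Oct'$ be a second such octagon. Suppose that $\Oct$ and $\Oct'$ share two
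opposite chambers $C,D$ and have the same chambers adjacent to $C$. Then
$\Oct=\Oct'$.
\end{lemma}

\begin{proof}
Call a common chamber \emph{saturated} if both octagons have the same chambers
adjacent to it. By projection, a common chamber opposite a saturated one is
saturated. So $D$ is saturated. If $C'$ is adjacent to $C$, then some chamber
$D'$, equal or adjacent to $D$, is opposite both $C$ and $C'$. So $D'$ and $C'$
are saturated. Now use induction and connectedness.
\end{proof}

Fix an ordinary octagon and its apartment. Let $v_{2i}$ be the point $x_i$ and
$v_{2i+1}$ the line $x_ix_{i+1}$, with indices modulo $16$. Put
\[
U_{2i}=U_{a_i}U_{e_i}U_{q_i}U_{p_i},\qquad U_{2i+1}=U_{c_i}U_{d_i}.
\]
The vector $p_i+\sqrt2\,q_i$ is interior to the flag $v_{2i}$, and the sum of two
consecutive such vectors is interior to $v_{2i+1}$. The inner product of a root
of $U_j$ with the vector for $v_k$ has the sign of $\cos((j-k)\pi/8)$. Hence
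$U_j$ fixes all chambers on $v_k$ when $|j-k|<4$. It acts sharply transitively
on the chambers on $v_{j+4}$ that are opposite $v_{j+3}v_{j+4}$ in the residue,
and symmetrically at $v_{j-4}$. Let $W_j$ be the stabiliser of $\Oct$ in $U_j$.

\begin{lemma}\label{moufang}
The octagon $\Oct$ is Moufang, with root groups $W_j$.
\end{lemma}

\begin{proof}
Let $D\neq v_{j+3}v_{j+4}$ be a chamber of $\Oct$ on $v_{j+4}$. By
Lemma~\ref{apt}, these two chambers are opposite in the residue. So a unique
$g\in U_j$ maps $v_{j+4}v_{j+5}$ to $D$. Both $\Oct$ and $g(\Oct)$ contain the
opposite chambers $v_{j-4}v_{j-3}$ and $D$, and hence the same ordinary octagon
through them. This octagon contains $v_jv_{j+1}$, and $g$ fixes every chamber on
$v_j$ or $v_{j+1}$. By Lemma~\ref{rigid}, $g\in W_j$.
\end{proof}

Consequently $[W_i,W_j]\subseteq W_{i+1}\cdots W_{j-1}$ for $i<j<i+8$. Each
commutator that we use lies in the group spanned by the non-negative
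combinations of four linearly independent roots. To find its component at a
root $r$, we may factor out the root groups involving any of the four that does
not occur in $r$.

The group $W_{2i+1}$ is sharply transitive on the points of a line, minus one
point, and $\theta$ is injective. So
\[
W_{2i+1}=\{u_{c_i}(\lambda)\,u_{d_i}(\delta_i(\lambda))\},
\]
where $\lambda$ is arbitrary and $\delta_i$ is additive and injective. For
$w\in W_{2i}$, let $k$ and $m$ be its components at $a_i$ and $e_i$. The map
$w\mapsto(k,m)$ is a homomorphism. The group $U_{2i}$ acts on the possible
classes through its quotient $U_{a_i}$, and that action is sharply transitive.
So $k$ takes all values, by Lemma~\ref{all}.

\begin{lemma}\label{field}
We may take $\MS=\F_{4,1}(\K,\A)$ with $\K$ of characteristic $2$. On each
$W_{2i}$ we have $m=\varepsilon_i(k)$ for an injective additive map
$\varepsilon_i$. In a suitable parametrisation,
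$\delta_0=\varepsilon_2=\varepsilon_4=\sigma$, where $\sigma$ is an isomorphism
from $\K$ onto a field $\K'$ with $\K\subseteq\K'\subseteq\A$. Moreover, $f$
vanishes on $\K'$, we have $\K'^2\subseteq\K$, and $\sigma(\sigma(k)^2)=k$ for
all $k\in\K$.
\end{lemma}

\begin{proof}
All identities are read up to signs, conjugations and order until these are
shown to be irrelevant. We have $c_{i+1}=c_i+2e_{i+3}$ and
$d_{i+1}=d_i+a_{i+3}$. Consider the $W_{2i+3}$-factor of
$[W_{2i+1},W_{2i+6}]$. If $\MS=\F_{4,4}(\K,\A)$, it gives
$\delta_{i+1}(m\lambda)=\nm(k)\delta_i(\lambda)$. The left side is additive in
$w$, and $k$ runs through $\A$, so $f=0$. We may therefore assume that
$\MS=\F_{4,1}(\K,\A)$. The same factor now gives
\begin{equation}\label{R1}
\delta_{i+1}(\lambda\,\nm(m))=k\,\delta_i(\lambda)
\qquad\text{for }(k,m)\text{ from }W_{2i+6}.
\end{equation}

Replacing $(k,m)$ by $(-k,-m)$ shows that the characteristic is $2$. Also $k=0$
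if and only if $m=0$, which defines the maps $\varepsilon_i$. The right side of
\eqref{R1} is additive in $k$, so $f$ vanishes on each $\varepsilon_i(\K)$.
Finally, $\delta_{i+1}(\K)=k\,\delta_i(\K)$ for every $k\neq0$. So the images of
the $\delta_i$ are $\K$-subspaces, and they agree up to conjugation.

From $[W_{2i},W_{2i+2}]$, and from $[W_1,W_8]$ with $a_1=c_0+a_4$ and
$e_1=d_0+e_4$, we obtain
\begin{align}
\delta_i(kk')&=\varepsilon_i(k)\,\varepsilon_{i+1}(k'),\label{R2}\\
\varepsilon_1(\lambda k)&=\delta_0(\lambda)\,\varepsilon_4(k).\label{R3}
\end{align}
The roots $c_0,a_4,e_4,d_0$ form a simple system, so we may arrange that
$\delta_0(1)=\varepsilon_4(1)=1$. Put $\sigma=\varepsilon_4$ and
$\K'=\sigma(\K)$. As $1\in\K'$ and $f$ vanishes on $\K'$, conjugation is trivial
on $\K'$, and $x^2=\nm(x)\in\K$ for $x\in\K'$. By \eqref{R3},
$\varepsilon_1=\delta_0=\sigma$ and $\sigma$ is multiplicative. So $\K'$ is a
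field. It is the image of every $\delta_i$, and it contains $\K$. By \eqref{R2},
$\varepsilon_2$ and $\varepsilon_3$ also take values in $\K'$. The identities
used below are therefore exact.

By \eqref{R1} with $i=1$ and $k=1$, we have $\delta_2=\delta_1$. Put
$b=\varepsilon_2(1)$. By \eqref{R2}, $\delta_1=b\sigma$ and
$\delta_2=b\varepsilon_3$, so $\varepsilon_3=\sigma$. By \eqref{R1} with $i=0$
and $k=1$, we have $\delta_1=\sigma$, and then $\varepsilon_2=\sigma$ by
\eqref{R2}. Finally, \eqref{R1} with $i=0$ and $\lambda=1$ reads
$\sigma(\sigma(k)^2)=k$.
\end{proof}

Let $G'$ be generated by the groups $u_r(\K)$ for $r$ long and $u_r(\K')$ for $r$
short. This is the mixed group of type $\F_4(\K,\K')$, and its building defines
a full metasymplectic subgeometry $\MS'$. Since $\sigma(\sigma(k)^2)=k$, the
interchange
\[
u_r(t)\longleftrightarrow u_{r^*}(\sigma(t))\qquad(r\text{ long})
\]
respects the commutator relations. It defines a polarity $\rho$ of $\MS'$, whose
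absolute geometry is a Ree-Tits octagon $\Oct_\rho$; see \cite{Tits83} and
\cite[Section~2.5]{VMbook}.

\begin{lemma}\label{equal}
We have $\Oct=\Oct_\rho$.
\end{lemma}

\begin{proof}
Let $C_j$ be the centraliser of $\rho$ in $U_j\cap G'$. Since $\delta_0=\sigma$,
we have $W_1=C_1$. We show that $W_8=C_8$. Put $g=u_{c_0}(1)u_{d_0}(1)\in W_1$,
and take
\[
w=u_{a_4}(k)\,u_{e_4}(\sigma(k))\,u_{q_4}(v)\,u_{p_4}(l)\in W_8.
\]
We have $e_2=c_0+q_4=c_0+a_4+e_4$. So the $e_2$-component of $[g,w]$ is $v$, or
its conjugate, plus an element of $\K'$ that depends only on $k$. This component
lies in $\varepsilon_2(\K)=\K'$. Hence $v\in\K'$ and $w\in G'$.

Inside $G'$, where $f=0$, the identity $a_2=2d_0+p_4=2d_0+2e_4+a_4$ shows that
the $a_2$-component of $[g,w]$ is $l$ plus a term that depends only on $k$. So,
among the elements of $U_8\cap G'$ with the same first two components as $w$,
the element $w$ is determined by the $(a_2,e_2)$-components of $[g,w]$. These
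have the form $(k',\sigma(k'))$, because $\varepsilon_2=\sigma$. As $\rho$ fixes
$g$, the commutator $[g,w^\rho]$ has the same components. Therefore $w^\rho=w$,
and $W_8\subseteq C_8$.

An element of $C_8$ is determined by $(k,l)$, and $k$ takes all values on $W_8$.
Since $p_4=c_3+a_5$, the $W_8$-factors of $[W_7,W_{10}]$ give elements with $k=0$
and arbitrary $l$. Hence $W_8=C_8$.

The octagon $\Oct_\rho$ is pseudo-isometric and line-polarised by
Lemma~\ref{PVlem}, and it contains $v_0,\dots,v_{15}$. Its chambers are those
fixed by $\rho$. So $W_8=C_8$ and $W_1=C_1$ say that $\Oct$ and $\Oct_\rho$ have
the same chambers on $v_4$ and on $v_5$. Apply Lemma~\ref{rigid}.
\end{proof}

We can now assemble the main results.

\begin{proof}[Proof of Theorem~\ref{T1}]
Conditions (i) and (ii) are equivalent by Lemma~\ref{PVlem}(a) and (b). A
subbuilding preserves mutual positions, so (iii) implies (ii) by
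Lemma~\ref{PVlem}(c). If (ii) holds, then the embedding is line-polarised by
Theorem~\ref{linepol}. Lemmas~\ref{field} and~\ref{equal} give (iii) and the
last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Lemma~\ref{PVlem}(c), (iii) implies (i) and (ii). By Theorem~\ref{dense} and
Lemma~\ref{PVlem}, each of (i) and (ii) implies all of $(S)$, $(P)$ and $(D)$.
So Theorem~\ref{T1} applies, and it remains to show that $\K'=\A$.

Take a geodesic $x_0,x_1,x_2,x_3$, and put $L=x_1x_2$. The point $z=[x_0,x_3]$
lies in $L^\theta$. Apply Lemma~\ref{cover} to $x=x_1$ and $Z=xz$. As
$x_3\in\cW$, every plane through $Z$ lies in some $y^\theta$ with $y\in L$. Let
$\Sigma$ be a symp through $L^\theta$, and let $m\neq L^\theta$ be a plane of
$\Sigma$ through $Z$. Only one symp contains both $m$ and $L^\theta$, so
$\Sigma=y^\theta$ for some $y\in L$. Thus $\delta_1$ is onto $\A$, and
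$\MS'=\MS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The space $\MS=\F_{4,4}(\K,\K)$ contains a copy of $T$, the tropic circle
geometry of \cite[Section~5]{DSV}. In the usual coordinates for $\F_4$, in which
the points of this space are the short roots, $T$ is the orbit of
$\frac12(1,1,1,1)$ under the subgroup of type $\mathsf{B}_4$. Its lines are full
lines of $\MS$. This subgroup moves any two points of $T$ to points of the form
$\frac12(\pm1,\pm1,\pm1,\pm1)$. So the distances $1,2,3,4$ in $T$ give collinear,
symplectic, special and opposite pairs.

The octagon of Theorem~\ref{free}(a) therefore satisfies $(S)$. Its three
distinguished lines can be moved to the lines joining $\frac12(1,1,1,1)$ to the
points obtained by changing the first, second or third sign. The symp through
the first two lines is $(0,0,1,1)$, and it does not contain the third. So $(P)$
fails, and $(D)$ fails by Theorem~\ref{dense}.

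The octagon of Theorem~\ref{free}(b) satisfies $(P)$ and has no opposite points.
So $(S)$ and $(D)$ fail, by Lemma~\ref{PVlem}(a) and Theorem~\ref{dense}.

The octagon of Theorem~\ref{free}(c) satisfies $(D)$. It has collinear points at
distance $2$, so $(S)$ fails, and $(P)$ fails by Theorem~\ref{T2}.
\end{proof}

\begin{remark}
The last octagon satisfies $(O)$, by Theorem~\ref{dense}. So even $(O)$ and
$(D)$ together do not imply pseudo-isometry.

An embedding that is \emph{symmetric} in the sense of \cite{PV} is polarised,
and every symp through $L^\theta$ has the form $x^\theta$. If it also satisfies
$(O)$, then Theorem~\ref{T1} applies with $\K'=\A$. The embedding is then
natural, and in particular ovoidal.
\end{remark}

\begin{remark}
The constructions of Section~\ref{S5} need an infinite field. We have not
decided whether $(S)$ alone implies $(P)$ when $\MS$ is finite. Nor have we
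decided whether an embedding must be pseudo-isometric when all of its pairs at
distance $4$ are opposite.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Cohen} A.~M. Cohen, An axiom system for metasymplectic spaces,
\emph{Geom. Dedicata} \textbf{12} (1982), 417--433.

\bibitem{DSV} A. De Schepper, N.~S.~N. Sastry and H. Van Maldeghem, Split
buildings of type $\F_4$ in buildings of type $\mathsf{E}_6$, \emph{Abh. Math.
Semin. Univ. Hambg.} \textbf{88} (2018), 97--160.

\bibitem{FH} W. Feit and G. Higman, The nonexistence of certain generalized
polygons, \emph{J. Algebra} \textbf{1} (1964), 114--131.

\bibitem{MPW} B. M\"uhlherr, H.~P. Petersson and R.~M. Weiss, \emph{Descent in
Buildings}, Princeton University Press, 2015.

\bibitem{PVhex} S. Petit and H. Van Maldeghem, Generalized hexagons embedded in
metasymplectic spaces, \emph{J. Korean Math. Soc.} \textbf{60} (2023), no.~4.

\bibitem{PV} S. Petit and H. Van Maldeghem, The natural embedding of the
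Ree-Tits Octagon, arXiv:2607.18560.

\bibitem{Tits74} J. Tits, \emph{Buildings of Spherical Type and Finite
BN-Pairs}, Lecture Notes in Math. 386, Springer, 1974.

\bibitem{Tits77} J. Tits, Endliche Spiegelungsgruppen, die als Weylgruppen
auftreten, \emph{Invent. Math.} \textbf{43} (1977), 283--295.

\bibitem{Tits83} J. Tits, Moufang octagons and the Ree groups of type $^2F_4$,
\emph{Amer. J. Math.} \textbf{105} (1983), 539--594.

\bibitem{TW} J. Tits and R.~M. Weiss, \emph{Moufang Polygons}, Springer, 2002.

\bibitem{VMbook} H. Van Maldeghem, \emph{Generalized Polygons}, Birkh\"auser,
1998.

\bibitem{VM98} H. Van Maldeghem, A geometric characterisation of the perfect
Ree-Tits generalized octagons, \emph{Proc. London Math. Soc.} \textbf{76}
(1998), 203--256.

\bibitem{Wie} T. Wiedemann, Root graded groups, arXiv:2404.02042.

\end{thebibliography}

\end{document}
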